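\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label={\textup{(\alph*)}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\const}{\mathrm{const}}

\title{\bf One-dimensional wave equation with a unilateral constraint: solitons, theta functions, and almost periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

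\begin{document}
\maketitle

\begin{abstract}
A string with fixed ends vibrates above a straight obstacle parallel to its rest position and rebounds without loss of energy. Cabannes and Haraux showed in the early 1980s that the motion is almost periodic when the string is released from rest in a unimodal position. We prove that \emph{every} finite-energy motion is almost periodic. The displacement is almost periodic with values in $H^1_0$, the velocity is almost periodic in the sense of Stepanov, and the same holds on the $L^p$ scale for $1\le p<\infty$. We also prove almost periodicity of every motion for a point obstacle at the middle of the string, that is, for a Signorini boundary condition. Both problems are reduced to a discrete-time dynamical system for one Riemann invariant, which turns out to be the box-ball system. Its solutions are expressed by tropical theta functions, and we estimate these uniformly in the number of solitons.
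\end{abstract}

\tableofcontents

\section{Introduction}

We study the long-time behavior of a string vibrating above a straight obstacle. Its displacement $z$ satisfies
\begin{equation}\label{eq:string}
\left\{
\begin{aligned}
& z\ge -h,\quad z_{tt}-z_{xx}\ge 0, &\qquad& (t,x)\in\R\times(0,1),\\
& z_{tt}-z_{xx}=0, && \text{where } z>-h,\\
& z(t,0)=z(t,1)=0, && t\in\R,
\end{aligned}
\right.
\end{equation}
where $h>0$ and the impacts are perfectly elastic (Definition~\ref{def:sol}). We also consider a constraint acting at one point only,
\begin{equation}\label{eq:sign}
\left\{
\begin{aligned}
& z_{tt}=z_{xx}, &\qquad& (t,x)\in\R\times(0,1),\\
& z(t,0)=0, && t\in\R,\\
& (z(t,1)+h,\ z_x(t,1))\in(\R_+\times\{0\})\cup(\{0\}\times\R_+), && t\in\R,
\end{aligned}
\right.
\end{equation}
where $h\in\R$. This set-valued boundary condition is that of Signorini. It describes a bar hitting a wall, and also the even part of a string with a point obstacle at its middle.

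\subsection{Existing results}

Three questions arise for these equations: $(Q1)$ whether the Cauchy problem is well posed, $(Q2)$ which motions are periodic, and $(Q3)$ whether all motions are almost periodic.

Question $(Q1)$ is settled. After the work of Amerio and Prouse \cite{AP75}, Schatzman proved existence and uniqueness of energy-conserving solutions for concave obstacles \cite{S1} and for point obstacles \cite{S2}. Straight obstacles were studied further by Bamberger and Schatzman \cite{BS} and by Fern\'andez-Real and Figalli \cite{FF}.

For $(Q2)$ and $(Q3)$, the closest results are those of Cabannes and Haraux \cite{CH,HC}. They treat the two obstacles above for a string released from rest in a unimodal position. They show that the motion is then almost periodic, and in general not periodic. More recently, families of periodic motions of a bar in unilateral contact have been constructed, see \cite{ULJ} and its references. We know of no answer to $(Q3)$ for general data, nor of a proof that trajectories are relatively compact. Questions of this kind are hard for conservative nonlinear strings. For $z_{tt}-z_{xx}+z^3=0$, Haraux \cite[Section~3]{H} lists as unknown both the relative compactness of trajectories and the existence of solutions tending weakly to zero.

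\subsection{Discrete-time dynamical system}

Chitour, Marx, and Mazanti \cite{CMM} showed that a string with a set-valued boundary damping is equivalent to a discrete-time dynamical system for one Riemann invariant, and they read the behavior of the waves off its iterates. We follow this idea. Their boundary condition involves only $z_t$ and $z_x$, so their map acts on each value of the invariant separately. A unilateral constraint involves $z$ itself, and the map acquires a memory.

Let $F$ be a primitive of the Riemann invariant arriving at $x=0$, and set
\begin{equation}\label{eq:T}
MF(s)=\max_{s'\le s}F(s'),\qquad TF=2MF-F.
\end{equation}
For \eqref{eq:sign}, a round trip along the string replaces $F$ by $TF$. For \eqref{eq:string}, we show that each crossing of the string does so, even though the impacts occur in the interior. Both problems thus lead to
\begin{equation}\label{eq:main}
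T^mF=F(\cdot+2)+\const,
\end{equation}
with $m=1$ for \eqref{eq:sign} and $m=2$ for \eqref{eq:string}. We only need this relation for piecewise affine solutions carried by a lattice, and we reach general solutions by approximation.

The map $T$ is Pitman's transform \cite{P}. On lattice paths it is the box-ball system of Takahashi and Satsuma \cite{TS}, see \cite{CKST}. We borrow two ideas from that theory, which is surveyed in \cite{IKT}. The first is to extract solitons by erasing turning points \cite{YYT,FNRW}. The second is to express solutions by tropical theta functions, as Kuniba and Sakamoto \cite{KS} did for the periodic box-ball system. Since \eqref{eq:main} is a different periodicity condition, we derive what we need from scratch. Our lattice scheme is also promotion of two-row tableaux, whose orbits were studied for straight shapes in \cite{Pi}. For $h=0$ it is the known rotation of noncrossing matchings, see \cite{PPR}.

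\subsection{Main results}

We answer $(Q3)$ positively, with no restriction on the data. Theorem~\ref{th:string} states that, for every finite-energy solution of \eqref{eq:string}, the map $t\mapsto z(t,\cdot)$ is almost periodic with values in $H^1_0(0,1)$, and $z_t$ is almost periodic in the sense of Stepanov. The latter notion cannot be replaced by Bohr's, because the velocity may jump. Theorem~\ref{th:sign} states that every finite-energy solution of \eqref{eq:sign} is almost periodic in the energy space. Both results hold on the $L^p$ scale, $1\le p<\infty$.

Two steps carry the proof. Proposition~\ref{prop:reduction} reduces \eqref{eq:string} to \eqref{eq:main} and recovers the whole motion from $F$ and one periodic function. Theorem~\ref{th:limit} handles the fact that the number of solitons is unbounded as the lattice is refined. It shows that the small solitons have, uniformly in time, an effect of the order of their total size, apart from a change of frequencies.

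\subsection{Structure of the paper}

Section~\ref{sec:model} defines solutions and derives the discrete-time system, which is solved in Section~\ref{sec:solve}. Section~\ref{sec:asymptotic} proves the result for \eqref{eq:string}, and Section~\ref{sec:point} treats \eqref{eq:sign}. The estimates on theta functions are proved in the appendix.

\subsection{Notations}

We write $\N=\{0,1,\dots\}$, $y^+=\max(y,0)$, and $\one=(1,\dots,1)$. The exponent $p\in[1,\infty)$ is fixed throughout.

A continuous function from $\R$ to a Banach space $E$ is \emph{almost periodic} if every sequence of its translates has a uniformly convergent subsequence. We use three standard facts \cite{AP71}. Uniform limits of almost periodic functions are almost periodic. A continuous function on a torus is almost periodic along every line. If an almost periodic function with values in $E$ has relatively compact range in a Banach space $E'$ continuously embedded in $E$, then it is almost periodic with values in $E'$.

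We say that $F:\R\to\R$ is \emph{almost linear} with slope $\nu$ if $F(s)-\nu s$ is almost periodic. In that case $F\circ\vartheta$ is almost linear whenever $\vartheta$ is continuous and $\vartheta(\cdot+2)-\vartheta$ is constant.

\section{Description of the model}\label{sec:model}

\subsection{Solutions and characteristic rectangles}

For $L>0$, let $\cS_L=\{(\xi,\eta)\in\R^2: 0\le\xi-\eta\le L\}$. We identify $z$ with its height above the obstacle in characteristic coordinates, namely the function on $\cS_2$ given by
\[
U(t+x,t-x)=z(t,x)+h .
\]
The Riemann invariants are $U_\xi=\frac12(z_t+z_x)$ and $U_\eta=\frac12(z_t-z_x)$.

\begin{definition}\label{def:sol}
A \emph{solution} on $\cS_L$ is a continuous function $U:\cS_L\to\R_+$, equal to $h$ on $\partial\cS_L$, whose distributional derivatives satisfy the following.
\begin{enumerate}
\item $\mu=U_{\xi\eta}$ is a nonnegative measure supported in $\{U=0\}$.
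\item There are $a,b\in L^p_{\loc}(\R)$ such that $|U_\xi|=a(\xi)$ and $|U_\eta|=b(\eta)$ a.e.
\end{enumerate}
The solutions of \eqref{eq:string} are those on $\cS_2$.
\end{definition}

Near the boundary, $U$ is a free wave. The boundary conditions therefore give $b=a$ and show that $a$ is $L$-periodic. We call $a$ the \emph{modulus} of $U$. The \emph{time reverse} $U(-\eta,-\xi)$ and the \emph{mirror image} $U(\eta+L,\xi)$ are again solutions.

\begin{remark}
For $p=2$, condition (b) is the local conservation of energy and momentum,
\[
\partial_t(z_t^2+z_x^2)=\partial_x(2z_tz_x),\qquad \partial_t(2z_tz_x)=\partial_x(z_t^2+z_x^2).
\]
Let $(z_0,z_1)\in H^1_0\times L^2$ satisfy $z_0\ge-h$, with $z_1\ge0$ a.e.\ on $\{z_0=-h\}$. Schatzman \cite{S1} proved that \eqref{eq:string} has a unique finite-energy solution for $t\ge0$ with these data which satisfies the first law. It is obtained by reversing the gradient across the impact curves, so it satisfies (b), see also \cite{FF}. Solving backward extends it to $t\in\R$. Definition~\ref{def:sol} thus covers all the classical finite-energy motions. Our proofs use only the definition.
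\end{remark}

By a \emph{rectangle} we mean a set $\cR=[Z_0,Z_1]=[\xi_0,\xi_1]\times[\eta_0,\eta_1]$ contained in the strip, where $Z_i=(\xi_i,\eta_i)$. We write
\[
\Delta_\cR U=U(Z_1)-U(\xi_1,\eta_0)-U(\xi_0,\eta_1)+U(Z_0).
\]
Formula \eqref{eq:rule} below is a version for characteristic data of a formula proposed in \cite{BS} for Cauchy data. The range of validity of the latter is delicate \cite{FF}, so we give a direct proof.

\begin{proposition}\label{prop:rule}
Let $U$ be a solution with modulus $a$.
\begin{enumerate}
\item For a.e.\ $\xi$, the function $U_\xi(\xi,\cdot)$ is either constant or jumps once, from $-a(\xi)$ to $a(\xi)$, at a zero of $U$. It is nonnegative after any zero of $U(\xi,\cdot)$. The same holds with $\xi$ and $\eta$ exchanged.
\item For every rectangle $\cR$, with $f_1=U(\cdot,\eta_0)$ and $f_2=U(\xi_0,\cdot)$,
\begin{equation}\label{eq:rule}
\Delta_\cR U=2\Bigl(U(Z_0)-\min_{[\xi_0,\xi_1]}f_1-\min_{[\eta_0,\eta_1]}f_2\Bigr)^+ .
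\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\mu\ge0$, the function $U_\xi(\xi,\cdot)$ is nondecreasing for a.e.\ $\xi$, and its values are $\pm a(\xi)$. So it jumps at most once, and $\mu$ is the measure $2a(\xi)\,d\xi$ placed at the jump points. These are therefore zeros of $U$. The same holds in the other variable, so $\mu$ charges no characteristic line and $\Delta_\cR U=\mu(\cR)$. It follows that, for every $\eta$, the function $U(\cdot,\eta)$ is absolutely continuous with derivative $\pm a$. In particular, $a=0$ a.e.\ on each of its level sets.

Let $Z=(\xi,\eta)$ be a zero of $U$, and let $[Z,Z']$ be a rectangle with $Z'=(\xi',\eta')$. Then
\begin{equation}\label{eq:corner}
U(Z')=U(\xi',\eta)+U(\xi,\eta')+\mu([Z,Z']).
\end{equation}
Thus $U(\xi',\eta')\ge U(\xi,\eta')$, which completes the proof of (a). Moreover, $U(Z')=0$ forces $U(\xi',\eta)=0$. The zeros of $U$ in a rectangle with lower corner $Z$ therefore project into a level set of $U(\cdot,\eta)$, and the rectangle has no mass. By time reversal, a rectangle whose upper corner is a zero has no mass either.

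We turn to (b). Set $W(\xi,\eta)=f_1(\xi)+f_2(\eta)-U(Z_0)$, so that $U(Z)=W(Z)+\mu([Z_0,Z])$ on $\cR$. Let
\[
E=\Bigl\{\xi\in[\xi_0,\xi_1]: f_1(\xi)=\min_{[\xi_0,\xi]}f_1\ \text{ and }\ f_1(\xi)\le U(Z_0)-\min f_2\Bigr\}.
\]
The right-hand side of \eqref{eq:rule} equals $2\int_E|f_1'|=2\int_E a$. It suffices to show that, for a.e.\ $\xi$ with $a(\xi)>0$, the jump occurs in $\cR$ if and only if $\xi\in E$.

If $Z=(\xi,\eta)\in\cR$ is a zero of $U$, then $W=U\ge0$ on $[Z_0,Z]$ and $W(Z)=0$. Hence $\xi\in E$. Conversely, let $\xi\in E$, let $\eta$ be the first point with $W(\xi,\eta)=0$, and set $Z=(\xi,\eta)$. On $[Z_0,Z]$ we have $f_1\ge f_1(\xi)$ and $f_2\ge f_2(\eta)$. Since $W$ vanishes at the zeros of $U$, those in $[Z_0,Z]$ project into a level set of $f_1$ and carry no mass. So $U(Z)=W(Z)=0$. By \eqref{eq:corner}, $U_\xi(\xi,\eta_1)\ge0$ for a.e.\ $\xi\in E$, whereas $f_1'\le0$ a.e.\ on $E$. The jump thus occurs in $\cR$.
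\end{proof}

We say that a continuous function on a strip \emph{obeys the rectangle rule} if it equals $h$ on the boundary and \eqref{eq:rule} holds for it and for its time reverse. This property passes to locally uniform limits. If $U$ has it on $\cS_L$, then so does $U(\vartheta(\xi),\vartheta(\eta))$ on $\cS_2$, for every continuous nondecreasing $\vartheta$ with $\vartheta(\cdot+2)=\vartheta+L$.

\begin{proposition}\label{prop:closure}
\begin{enumerate}
\item A function on $\cS_2$ which obeys the rectangle rule is determined by its values on $\eta=0$.
\item Let $U$ be a solution on $\cS_2$ with modulus $a$. Assume that $U(\cdot+\tau_k,\cdot+\tau_k)\to\bar U$ locally uniformly and that $\tau_k\to\tau$ modulo $2$. Then $\bar U$ is a solution, and its modulus is at most $a(\cdot+\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:rule}, $\Delta_\cR U=0$ for small rectangles near a point where $U>0$. Suppose that two functions as in (a) agree on the line $\eta=\eta_*$, and let $\varepsilon>0$ be small. For $\eta_*\le\eta\le\xi\le\eta_*+\varepsilon$, both equal $h+U(\xi,\eta_*)-U(\eta,\eta_*)$. By \eqref{eq:rule}, they then agree on $[\eta_*+\varepsilon,\eta_*+2]\times[\eta_*,\eta_*+\varepsilon]$. On the remaining triangle at the other boundary, both equal $h+U(\eta_*+2,\eta)-U(\eta_*+2,\xi-2)$. By continuity they agree for all $\eta\ge0$, and time reversal gives (a).

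In (b), $\bar U$ obeys the rectangle rule, which gives Definition~\ref{def:sol}(a). It is absolutely continuous along characteristics, with derivatives bounded by $a(\cdot+\tau)$. The rule also gives
\[
\bar U(\xi,\eta_1)=f_1(\xi)+2\Bigl(c-\min_{[\xi_0,\xi]}f_1\Bigr)^++c'
\]
with constants $c,c'$. Hence $|\bar U_\xi(\cdot,\eta_1)|=|\bar U_\xi(\cdot,\eta_0)|$ a.e. The same holds for $\bar U_\eta$.
\end{proof}

\subsection{Equivalent discrete-time dynamical system}

\begin{definition}
A \emph{path} is a continuous function $F:\R\to\R$, with slope $\pm1$ on each interval $(j,j+1)$, $j\in\Z$, whose derivative is periodic with positive mean. Its \emph{depth} is $\max(MF-F)$. For $m\in\{1,2\}$ and an integer $n\ge1$, it is \emph{of type $(m,n)$} if $T^mF-F(\cdot+n)$ is constant.
\end{definition}

If $F$ is a path, so is $TF$. It descends exactly where $F$ ascends while lying below $MF$. In particular, the peaks of $TF$ are the valleys of $F$.

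\begin{definition}
Let $h\ge1$ be an integer and $n\ge2$ an even integer. A \emph{lattice solution} is a function $U:\cS_n\cap\Z^2\to\N$ with the following properties. It equals $h$ on the boundary, and its values at neighboring points differ by $\pm1$. For every cell $\cR=[i,i+1]\times[j,j+1]$ in $\cS_n$,
\[
\Delta_\cR U=2\ \text{ if } U(i+1,j)=U(i,j+1)=0,\qquad \Delta_\cR U=0\ \text{ otherwise.}
\]
In the first case, we call $(i,j)$ an \emph{impact}. The \emph{trace} of $U$ is the piecewise affine function $F$ given by $F(0)=0$ and $F(j+1)-F(j)=U(j+1,j)-h$.
\end{definition}

The rule reads $U(i+1,j+1)=|U(i+1,j)+U(i,j+1)-U(i,j)|$. Any nonnegative walk of length $n$ from $h$ to $h$ with steps $\pm1$ can serve as the row $U(\cdot,0)$, and it determines all later and earlier rows. As there are finitely many such walks, the sequence of rows is periodic.

We extend $U$ by $|1-(\xi-i)-(\eta-j)|$ on the cell of an impact $(i,j)$, and affinely on the other cells and boundary triangles. The result is a solution on $\cS_n$ with modulus $1$. If there is no impact, it is a free wave.

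\begin{proposition}\label{prop:reduction}
Let $U$ be a lattice solution with at least one impact, and let $F$ be its trace.
\begin{enumerate}
\item $F$ is a path of type $(2,n)$ and of depth at most $h$. The trace of the mirror image of $U$ is $TF+\const$.
\item There are functions $\sigma=\frac12(F+TF)$ and $\rho=\frac12\bigl(F+TF(\cdot-n)\bigr)+\const$, with $0\le\sigma-F\le h$ and $0\le\rho-F\le h$, and a function $\Lambda:\Z^2\to\N$, such that
\begin{equation}\label{eq:recover}
U(i,j)=h+F(i)-F(j)-\Lambda(\rho(i),\sigma(j)).
\end{equation}
The function $\Lambda$ is $2$-Lipschitz in each variable and vanishes on the diagonal. It is invariant under translation by $(c,c)$ for some integer $c\in[2,2h+2n]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $e_j=F(j+1)-F(j)$. As $i$ runs from $j+1$ to $j+n$, the difference $U(i,j+1)-U(i,j)$ starts from $-e_j$ and increases by $2$ at each impact $(i,j)$. So row $j$ has at most one impact, and only if $e_j=1$.

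Let $\ell_j=\min_iU(i,j)\in[0,h]$. Both ends of a row have height $h$, so $\ell_j$ and $\ell_{j+1}$ are both attained for $j+1\le i\le j+n$. Hence $\ell_{j+1}=\ell_j-e_j$ if row $j$ has no impact, and $\ell_j=\ell_{j+1}=0$ if it has one. The function
\[
\sigma(j)=F(j)+\ell_j
\]
therefore increases by one across each row with an impact, where it equals $F$, and is otherwise constant. Impacts recur periodically. Thus $F$ is a path, $\sigma=MF$, and the depth is at most $h$.

The trace of the mirror image has increments $U(j+n,j+1)-h=-e_j+2(\sigma(j+1)-\sigma(j))$, which are those of $TF$. Taking the mirror image twice gives $U(i+n,j+n)$. This proves (a).

Let $\ell^*_i=\min_jU(i,j)$ and $\rho(i)=F(i)+h-\ell_i^*$. By time reversal, column $i$ has at most one impact. If it has one, then $\ell^*_i=0$ and $\rho(i+1)=\rho(i)+1$. If not, $\rho(i+1)=\rho(i)$. Since column $i$ is row $i-n$ of the mirror image, $\rho$ differs by a constant from $M(TF)(\cdot-n)=\frac12(TF+T^2F)(\cdot-n)$. By (a), it has the stated form.

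Give the impact $(i,j)$ the \emph{label} $(\rho(i),\sigma(j))$. Each integer is the first coordinate of exactly one label, and the second coordinate of exactly one label. Counting labels $(\alpha',\beta')$, define
\[
\Lambda(\alpha,\beta)=2\,\#\{\alpha'<\alpha,\ \beta'\ge\beta\},\qquad
\Lambda^*(\alpha,\beta)=2\,\#\{\alpha'\ge\alpha,\ \beta'<\beta\}.
\]
These are finite by periodicity, and $2$-Lipschitz in each variable. Now $U(i'+1,j)-U(i',j)$ equals $e_{i'}$ minus twice the number of impacts $(i',j')$ with $j'\ge j$. Summing over $j\le i'<i$ gives \eqref{eq:recover}.

It remains to prove that the set of labels is periodic. Comparing increments in $\alpha$ and in $\beta$ shows that $\Lambda-\Lambda^*=2(\alpha-\beta)-c$ for some integer $c$. Evaluating at $(\rho(0),\sigma(0))$, where $\Lambda=0$ and $\Lambda^*\le2n$, gives $c\le2h+2n$. Set
\[
V(\alpha,\beta)=\alpha-\beta-\Lambda(\alpha,\beta)=c-(\alpha-\beta)-\Lambda^*(\alpha,\beta).
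\]
Then \eqref{eq:recover} reads $U(i,j)=V(\rho(i),\sigma(j))+\ell_i^*+\ell_j$. In particular $V=1$ at each label, so labels satisfy $1\le\alpha-\beta\le c-1$. It follows that $c\ge2$, $\Lambda(\beta,\beta)=0$, and $V(\beta,\beta)=V(\beta+c,\beta)=0$.

We claim that $V(\alpha,\beta)\ge0$ for $0\le\alpha-\beta\le c$. Choose a column $i$ and a row $j$, each containing an impact, with $\rho(i)=\alpha$ and $\sigma(j)=\beta$. If $0\le i-j\le n$, then $V(\alpha,\beta)=U(i,j)$. If $i<j$, then $\Lambda(\alpha,\beta)=0$. If $i-j>n$, then $\Lambda^*(\alpha,\beta)=0$. The claim holds in each case.

So $V(\cdot,\beta)$ is a nonnegative walk from $0$ to $0$ on $[\beta,\beta+c]$, with steps $\pm1$. Number each step by its left endpoint, and match up-steps with down-steps as brackets. Let $(\alpha,\beta)$ be the label in row $\beta$. Passing to row $\beta+1$ lowers $V$ by one at the points up to $\alpha$ and raises it by one at the others. Nonnegativity gives $V(\cdot,\beta)\ge1$ on $[\beta+1,\alpha]$, while $V(\alpha+1,\beta)=0$. Hence step $\alpha$ is matched with step $\beta$. In row $\beta+1$, step $\beta$ is removed, step $\alpha$ becomes an up-step, and a down-step $\beta+c$ is appended. The other steps are unchanged. The matching, viewed on $\Z/c\Z$, is thus the same in every row. The partner $\alpha\in(\beta,\beta+c)$ of $\beta$ is determined by this matching, so the set of labels is invariant under translation by $(c,c)$.
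\end{proof}

\section{Explicit solution of the discrete-time system}\label{sec:solve}

\subsection{Erasing the turning points}

Let $F$ be a path of type $(m,n)$ and of positive depth. Number the peaks $y^l_j$ of $T^lF$, for $j\in\Z$ and $l\in\N$, so that
\[
y^l_j<y^{l+1}_j<y^l_{j+1}.
\]
Then $T^lF$ descends exactly on the intervals $(y^l_j,y^{l+1}_j)$. There is an integer $r=r(F)$ with $y^{m+l}_j=y^l_{j+r}-n$ for all $j,l$. We set $r(F)=0$ when $F$ is increasing.

The counting functions $s\mapsto\max\{j:y^l_j\le s\}$ for $l$ and $l+1$ differ by the indicator of the descents of $T^lF$. Summing over $l<m$ gives, for every $s$,
\begin{equation}\label{eq:count}
r=\#\{j: s<y^0_j\le s+n\}+\#\{0\le l<m: T^lF\text{ descends just after } s\}.
\end{equation}
In particular $r\ge1$. Each interval $(s,s+n]$ contains at least $r-m$ peaks and, by the same formula for $TF$, at least $r-m$ valleys.

We now shorten every monotone piece of $F$ by one. Set
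\[
\hat y^l_j=y^l_j-2j-l,\qquad \hat n=n+m-2r,
\]
so that $\hat y^l_j\le\hat y^{l+1}_j\le\hat y^l_{j+1}$. Let $\hat F$ have slope $-1$ on the intervals $(\hat y^0_j,\hat y^1_j)$ and slope $1$ elsewhere. We normalize it by $\hat F(\hat y^1_j)=F(y^1_j)$, and then $\hat F(\hat y^0_j)=F(y^0_j)-1$. Thus $\hat F$ is a path whose depth is one less than that of $F$.

\begin{lemma}\label{lem:erase}
\begin{enumerate}
\item One has $0<\hat n\le n$, and $\hat F$ is of type $(m,\hat n)$.
\item There is an $\hat n$-periodic multiset $X\subset\Z$, with $r(F)-r(\hat F)$ points per period, such that for each $l$ the multiset $\{\hat y^l_j\}_{j}$ is the union of $X$ and the peaks of $T^l\hat F$.
\item There is $\phi:\Z\to\Z$, with increments in $\{0,1\}$, such that $F(s)-\hat F(\phi(s))\in\{0,1\}$ and $\phi(s+n)-\phi(s)\le\hat n+2$ for all $s\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_j=(MF-F)(y^1_j)$. From the description of the descents of $TF$,
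\[
y^2_j=y^1_j+\min(d_j,\ y^0_{j+1}-y^1_j),\quad\text{so}\quad
\hat y^2_j=\hat y^1_j+\min(d_j-1,\ \hat y^0_{j+1}-\hat y^1_j).
\]
Since $(M\hat F-\hat F)(\hat y^1_j)=d_j-1$, the path $T\hat F$ descends exactly on the intervals $(\hat y^1_j,\hat y^2_j)$. By iteration, $T^l\hat F$ descends exactly on the intervals $(\hat y^l_j,\hat y^{l+1}_j)$. Moreover,
\begin{equation}\label{eq:shift}
\hat y^{m+l}_j=\hat y^l_{j+r}-\hat n .
\end{equation}
We have $\hat n\le n$ because $2r\ge m$. If $r<m$, then $(m,r)=(2,1)$ and $\hat n=n$. If $r\ge m$, interlacing gives $\hat n=\hat y^0_{j+r}-\hat y^m_j\ge\hat y^0_{j+m}-\hat y^1_{j+m-1}$. This is positive for some $j$, since $\hat F$ ascends somewhere. So $\hat n>0$, and (a) follows from \eqref{eq:shift}.

Let $X_l$ be the common part of the interlacing multisets $\{\hat y^l_j\}_j$ and $\{\hat y^{l+1}_j\}_j$. Removing it leaves, respectively, the peaks and the valleys of $T^l\hat F$. These valleys are the peaks of $T^{l+1}\hat F$, so $X_{l+1}=X_l$. Call this multiset $X$. By \eqref{eq:shift}, $X=X-\hat n$. The derivation of \eqref{eq:count} applies to the $\hat y^l_j$, with $\hat n$ in place of $n$ and the same $r$. Subtracting \eqref{eq:count} for $\hat F$ gives the number of points of $X$ per period.

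For (c), let $\phi(s)=s-2j$ on $[y^0_j,y^1_j)$ and $\phi(s)=s-2j-1$ on $[y^1_j,y^0_{j+1})$. Then $F-\hat F\circ\phi$ equals $1$ on the first interval and $0$ on the second. Finally, $\phi(s+n)-\phi(s)\le n-2(r-m)=\hat n+m$.
\end{proof}

\subsection{Theta functions}

Given $g\in\N$ and real numbers $\kappa_1\ge\dots\ge\kappa_g>0$ and $\lambda_1,\dots,\lambda_g>0$, let $A$ be the positive definite matrix
\[
A_{ij}=\lambda_i\delta_{ij}+2\min(\kappa_i,\kappa_j).
\]
For $\zeta,\theta\in\R^g$, define
\begin{equation}\label{eq:theta}
\begin{gathered}
\Theta(\zeta)=\max_{v\in\Z^g}\bigl(v\cdot\zeta-\tfrac12\,v\cdot Av\bigr),\\
G(\zeta)=\Theta(\zeta)-\Theta(\zeta-\kappa),\qquad
\Psi(\theta)=G(A\theta)-\kappa\cdot\theta .
\end{gathered}
\end{equation}
These functions vanish when $g=0$. For $v\in\Z^g$ one has $\Theta(\zeta+Av)=\Theta(\zeta)+v\cdot\zeta+\frac12v\cdot Av$. Hence $\Psi$ is $\Z^g$-periodic. We call $\kappa_i$ the \emph{size} of the $i$-th soliton.

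\begin{proposition}\label{prop:theta}
Let $F$ be a path of type $(m,n)$ and depth $H$, and let $g=r(F)$. There are integers $H\ge\kappa_1\ge\dots\ge\kappa_g\ge1$ such that the numbers
\begin{equation}\label{eq:nk}
n_k=n+mk-2\sum_{i=1}^g\min(k,\kappa_i),\qquad 0\le k\le H,
\end{equation}
have the following properties.
\begin{enumerate}
\item $n=n_0\ge n_1\ge\dots\ge n_H>0$.
\item With $\lambda_i=n_{\kappa_i}$, there is $\zeta\in\R^g$ such that $F(s)=s-2G(\zeta+s\one)+\const$.
\item If $e\in\N$ and $s_0\le\dots\le s_J\le s_0+n+e$ are integers, then for $0\le k\le H$,
\[
\sum_{j=1}^J|F(s_j)-F(s_{j-1})|\le n_k+e+(J+2)k .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $H$, the case $H=0$ being trivial. Apply the statement to $\hat F$. Increase each of its sizes by one, and add one soliton of size $1$ for each point of $X$ in a period. By Lemma~\ref{lem:erase}(b), this gives $r(F)$ solitons. For $k\ge1$, the number $n_k$ equals the number $\hat n_{k-1}$ attached to $\hat F$, so (a) holds. The case $k=0$ of (c) is clear. For $k\ge1$, use Lemma~\ref{lem:erase}(c) and apply (c) for $\hat F$ to the points $\phi(s_j)$, with $k-1$ and $e+2$.

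To prove (b), we use partial sums. For a nondecreasing sequence $(y_j)_{j\in\Z}$ tending to $\pm\infty$, define $S_y$ on $\Z$, up to a constant, by $S_y(N)-S_y(N-1)=y_N$. Its Legendre transform $\max_N(Ns-S_y(N))$ has derivative $\max\{j:y_j\le s\}$. Suppose that $y$ is obtained by merging $y'$ and $y''$, and is numbered so that these counting functions add up. Then
\begin{equation}\label{eq:merge}
S_y(N)=\min_{N'+N''=N}\bigl(S_{y'}(N')+S_{y''}(N'')\bigr)+\const,
\end{equation}
since both sides are convex sequences whose Legendre transforms differ by a constant.

For $H\ge1$, we prove by the same induction that there is $\zeta\in\R^g$ such that, for $l=0,1$,
\begin{equation}\label{eq:S}
S_{y^l}(N)=\min\bigl\{\tfrac12v\cdot Av-v\cdot(\zeta-l\kappa): v\in\Z^g,\ v\cdot\one=N\bigr\}+\const .
\end{equation}
This claim does not depend on the origin of the index $j$. Indeed, shifting it amounts to translating $v_1$ by an integer, which changes $\zeta$ by a multiple of the first column of $A$.

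By Lemma~\ref{lem:erase}(b), $\hat y^l$ is obtained by merging the peaks of $T^l\hat F$, which are absent if $H=1$, with arithmetic progressions of step $\hat n$ that do not depend on $l$. Choose the numberings so that the counting functions add up for $l=0$. They then add up for $l=1$, since on both sides the passage from $l=0$ to $l=1$ subtracts the indicator of the descents of $\hat F$. Each progression has partial sums $\frac12\hat nN^2$ plus an affine function of $N$.

By \eqref{eq:merge} and the induction hypothesis, $S_{\hat y^l}$ thus has the form \eqref{eq:S}. Its matrix is the direct sum of the matrix of $\hat F$ and a multiple $\hat nI$ of the identity, and the new solitons have size $0$. Finally,
\[
S_{y^l}(N)=S_{\hat y^l}(N)+N^2+N+lN+\const .
\]
Since $N=v\cdot\one$, this adds $2$ to every entry of the matrix, adds $1$ to every size, and changes $\zeta$ by $-\one$. This proves \eqref{eq:S}.

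The Legendre transform of $S_{y^l}$ is therefore $\Theta(\zeta-l\kappa+s\one)+\const$. So $\frac{d}{ds}G(\zeta+s\one)$ is the difference between the counting functions of the peaks and of the valleys of $F$. This difference is $(1-F')/2$, which gives (b).
\end{proof}

\begin{example}
Let the row $U(\cdot,0)$ go up $n/2$ steps and then down $n/2$ steps, with $h<n/2$. The trace alternates $n/2$ steps up and $h$ steps down, and $T$ delays it by $h$. There are two solitons, with $\kappa_1=\kappa_2=h$ and $\lambda_1=\lambda_2=n-2h$. The period is $n/2+h$. On the scale of \eqref{eq:string}, where $n$ corresponds to $2$, this is the classical period $1+h$ of a string plucked to height one at its middle.
\end{example}

\subsection{Passage to the limit}

The next result assumes that no variation is lost in the limit. This will force the small solitons to have small total size.

\begin{theorem}\label{th:limit}
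Let $m\in\{1,2\}$ and let $\delta\to0$ along a sequence. Let $\mathsf F_\delta$ be paths of type $(m,n_\delta)$ and depth $H_\delta$, where $\delta n_\delta\to L>0$ and $\delta H_\delta$ is bounded. Assume that $F_\delta(s)=\delta\,\mathsf F_\delta(s/\delta)$ converges locally uniformly to a function $F$ whose total variation on $[0,L]$ equals $L$. Then $F$ is almost linear.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:theta} to $\mathsf F_\delta$. The functions in \eqref{eq:theta} are homogeneous, so $F_\delta$ is given by the same formula with the parameters $\delta\kappa_i$ and $\delta\lambda_i$. Let $A$ and $\Psi$ correspond to these parameters, and put $\omega=A^{-1}\one$. Then
\begin{equation}\label{eq:qp}
F_\delta(s)=\nu_\delta s-2\Psi(\theta_\delta+s\omega)+\const,\qquad \nu_\delta=1-2\delta\,\kappa\cdot\omega,
\end{equation}
for some $\theta_\delta$. By Lemma~\ref{lem:theta}(b), $\nu_\delta\in[0,1]$ and $0\le\omega_i\le1/(2\delta\kappa_i)$. The entries of $A$ are bounded by a constant $C$ independent of $\delta$.

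Let $0<\gamma<L/4$. Choose $0\le s_0<\dots<s_J<L$ with $\sum_j|F(s_j)-F(s_{j-1})|>L-\gamma$, and then $\varepsilon>0$ with $(J+4)\varepsilon<\gamma$. Set $k=\min(H_\delta,\lfloor\varepsilon/\delta\rfloor)$. Apply Proposition~\ref{prop:theta}(c) at the integers nearest to the $s_j/\delta$, and then use \eqref{eq:nk}. For small $\delta$, this gives
\[
\delta n_k>L-\gamma-(J+2)\varepsilon>\frac L2,\qquad \delta\sum_i\min(k,\kappa_i)\le\gamma .
\]
Call a soliton \emph{small} if $\kappa_i\le k$, and \emph{large} otherwise. The small ones satisfy $\sum\delta\kappa_i\le\gamma$ and $\delta\lambda_i\ge\delta n_k>L/2$. The large ones satisfy $\delta\kappa_i>\varepsilon$, and there are at most $2\gamma/\varepsilon$ of them.

By Lemma~\ref{lem:theta}(c), replacing $\Psi$ in \eqref{eq:qp} by the function $\Psi_B$ of the large solitons changes $F_\delta$ by at most $8C\gamma/L$, uniformly on $\R$. The number of variables of $\Psi_B$ and their frequencies $\omega_i$ are bounded independently of $\delta$. So is the Lipschitz constant of $\Psi_B$, by Lemma~\ref{lem:theta}(a). We pass to a subsequence and use the Arzel\`a--Ascoli theorem. This yields $\nu\in[0,1]$ and a continuous function on a torus whose restriction $P$ to some line satisfies
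\[
\sup_{s\in\R}|F(s)-\nu s-P(s)|\le 8C\gamma/L .
\]
The number $\nu=\lim_{s\to\infty}F(s)/s$ does not depend on $\gamma$. Letting $\gamma\to0$ concludes the proof.
\end{proof}

\section{Asymptotic behavior}\label{sec:asymptotic}

\subsection{Almost periodicity in the uniform norm}

\begin{proposition}\label{prop:uniform}
For every solution of \eqref{eq:string}, the map $t\mapsto z(t,\cdot)$ is almost periodic with values in $C([0,1])$.
\end{proposition}

\begin{proof}
We may assume that the modulus $a$ is not zero. Let $\vartheta(\xi)=\int_0^\xi a$ and $L=\vartheta(2)$. Then $U(\xi,0)=u(\vartheta(\xi))$ for a $1$-Lipschitz function $u:[0,L]\to\R_+$ with $u(0)=u(L)=h$.

Let $\delta\to0$ with $h/\delta\in\N$, and choose even integers $n_\delta$ with $\delta n_\delta\to L$. Choose lattice solutions $\mathsf U_\delta$ on $\cS_{n_\delta}$, with boundary height $h/\delta$, such that $\delta\,\mathsf U_\delta(n_\delta s/L,0)\to u(s)$ uniformly on $[0,L]$. Set
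\[
U_\delta(\xi,\eta)=\delta\,\mathsf U_\delta\bigl(n_\delta\vartheta(\xi)/L,\ n_\delta\vartheta(\eta)/L\bigr).
\]
These functions are equicontinuous on $\cS_2$ and obey the rectangle rule. By Proposition~\ref{prop:closure}(a), they converge locally uniformly to $U$. If infinitely many $\mathsf U_\delta$ have no impact, then $z$ is $2$-periodic in time. We may thus assume that all of them have impacts.

Along a subsequence, the rescaled traces of $\mathsf U_\delta$ and of its mirror image converge locally uniformly to functions $F$ and $F^*$. There is no impact near the boundary. Hence, for small $\xi-\eta$,
\[
U(\xi,\eta)=h+F(\vartheta(\xi))-F(\vartheta(\eta)).
\]
So $|(F\circ\vartheta)'|=a$, and the total variation of $F$ on $[0,L]$ is $L$. The mirror image of $U$ has the same modulus, so the same holds for $F^*$. By Proposition~\ref{prop:reduction}(a) and Theorem~\ref{th:limit}, $F$ and $F^*$ are almost linear.

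We now pass to the limit in Proposition~\ref{prop:reduction}(b). The rescaled functions $\Lambda$ are uniformly Lipschitz and vanish on the diagonal. After replacing their periods by suitable multiples, we may assume that these stay in a compact subset of $(0,\infty)$. Along a further subsequence, we obtain
\[
U(\xi,\eta)=h+F(\vartheta(\xi))-F(\vartheta(\eta))-\Lambda\bigl(\rho(\vartheta(\xi)),\sigma(\vartheta(\eta))\bigr).
\]
Here $\Lambda$ is Lipschitz on $\R^2$ and invariant under translation by $(c,c)$ for some $c>0$. Up to constants, $\sigma=\frac12(F+F^*)$ and $\rho=\frac12(F+F^*(\cdot-L))$. Both stay within bounded distance of $F$. Therefore $F\circ\vartheta$, $\rho\circ\vartheta$, and $\sigma\circ\vartheta$ are almost linear with a common slope $\nu$.

Given a real sequence $(\tau_k)$, extract a subsequence along which $\nu\tau_k$ converges modulo $c$, and $\Phi(\cdot+\tau_k)-\nu\tau_k$ converges uniformly for each of these three functions $\Phi$. Then $U(\cdot+\tau_k,\cdot+\tau_k)$ converges uniformly on $\cS_2$.
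\end{proof}

\subsection{Almost periodicity of the derivatives}

\begin{theorem}\label{th:string}
Let $h>0$ and $p\in[1,\infty)$, and let $z$ be any solution of \eqref{eq:string}.
\begin{enumerate}
\item The map $t\mapsto z(t+\cdot,\cdot)$ is almost periodic with values in $W^{1,p}((0,1)^2)$. In particular, $z_t$ is almost periodic in the sense of Stepanov with values in $L^p(0,1)$.
\item The map $t\mapsto z(t,\cdot)$ is almost periodic with values in $W^{1,p}_0(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:uniform}, it suffices to prove that both maps have relatively compact range. Let $(\tau_k)$ be a real sequence. After extraction, $\tau_k\to\tau$ modulo $2$, and $U^k=U(\cdot+\tau_k,\cdot+\tau_k)$ converges uniformly on $\cS_2$ to some $\bar U$.

By Proposition~\ref{prop:closure}(b), $\bar U$ is a solution with modulus $\bar a\le a(\cdot+\tau)$. Since the convergence is uniform, $\bar U(\cdot-\tau_k,\cdot-\tau_k)\to U$ as well. The same proposition then gives $a\le\bar a(\cdot-\tau)$. Hence $\bar a=a(\cdot+\tau)$, and $a(\cdot+\tau_k)\to\bar a$ in $L^p_{\loc}$.

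Write $U^k_\xi=\epsilon_k\,a(\xi+\tau_k)$ and $\bar U_\xi=\bar\epsilon\,\bar a(\xi)$, where $\epsilon_k,\bar\epsilon$ take the values $\pm1$. Testing the weak convergence $U^k_\xi\rightharpoonup\bar U_\xi$ against $\bar\epsilon$ gives $\int\bar a\,(1-\epsilon_k\bar\epsilon)\to0$ on bounded sets. So $U^k_\xi\to\bar U_\xi$ in $L^p$ on bounded sets, by dominated convergence. The same holds for $U^k_\eta$, and (a) follows.

For (b), fix a compact interval $I\subset(0,1)$. For any solution, take the right-continuous versions of the monotone functions in Proposition~\ref{prop:rule}(a). For $x\in I$ and small $|\varepsilon|$, set
\[
Q_\varepsilon(x)=U_\xi(x,-x+\varepsilon)-U_\eta(x+\varepsilon,-x).
\]
Each of the two terms converges in $L^p(I)$ as $\varepsilon\to0^+$ and as $\varepsilon\to0^-$. For a.e.\ $\varepsilon$, the function $z_x(\varepsilon/2,\cdot)$ is the difference of these terms translated by $\pm\varepsilon/2$. Since $z$ is continuous, both one-sided limits of $Q_\varepsilon$ equal $z_x(0,\cdot)$. In particular, $z_x(0,\cdot)=Q_0$.

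We claim that, for $\varepsilon>0$,
\begin{equation}\label{eq:either}
Q_0(x)\in\{Q_{-\varepsilon}(x),Q_\varepsilon(x)\}\qquad\text{for a.e.\ }x\in I .
\end{equation}
Assume that $Q_0(x)\ne Q_{-\varepsilon}(x)$. Then one invariant, say $U_\xi$, has jumped at a zero $(x,\eta)$ with $-x-\varepsilon<\eta\le-x$, and it cannot jump again. Suppose that $U_\eta$ jumps at a zero $(\xi,-x)$ with $x<\xi\le x+\varepsilon$. Then \eqref{eq:corner} gives $U(x,-x)=0$. So $U_\eta(\cdot,-x)\ge0$ beyond $x$, which excludes that jump. Thus $Q_0(x)=Q_\varepsilon(x)$, as claimed.

By (a) and Fubini's theorem, after extraction, $Q^k_{\pm\varepsilon}\to\bar Q_{\pm\varepsilon}$ in $L^p(I)$ for a.e.\ small $\varepsilon$. Applying \eqref{eq:either} to $U^k$, we get
\[
\limsup_{k\to\infty}\|z_x(\tau_k,\cdot)-\bar z_x(0,\cdot)\|_{L^p(I)}\le\sum_\pm\|\bar Q_{\pm\varepsilon}-\bar z_x(0,\cdot)\|_{L^p(I)} .
\]
The right-hand side tends to zero with $\varepsilon$. Finally, $|z_x(\tau_k,x)|\le a(\tau_k+x)+a(\tau_k-x)$, so the convergence holds in $L^p(0,1)$.
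\end{proof}

\begin{remark}
The velocity need not be continuous in time with values in $L^p$. If $z_0=0$, $z_1=-1$, and $h<1/2$, the whole segment $h<x<1-h$ rebounds at time $h$. This is why (a) is stated in the sense of Stepanov.
\end{remark}

\section{Application to the case of a point obstacle}\label{sec:point}

A solution of \eqref{eq:sign} is a function $z(t,x)=F(t+x)-F(t-x)$, with $F\in W^{1,p}_{\loc}(\R)$, which satisfies the condition at $x=1$ for a.e.\ $t$. Set
\[
\sigma(s)=\tfrac12\bigl(F(s+2)+F(s)+h\bigr).
\]
Then $z(s+1,1)+h=2(\sigma-F)(s)$ and $z_x(s+1,1)=2\sigma'(s)$. The boundary condition says that $\sigma\ge F$, that $\sigma$ is nondecreasing, and that it increases only where $\sigma=F$. By Skorokhod's reflection lemma, this is equivalent to
\begin{equation}\label{eq:rec}
F(s+2)=2\sigma(s)-F(s)-h,\qquad \sigma(s)=\max\Bigl(\sigma(s_0),\max_{[s_0,s]}F\Bigr)\quad\text{for all } s\ge s_0 .
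\end{equation}
The reversed function $-F(-\cdot)$ satisfies the same conditions. Hence any function on $[0,2]$ with $F(2)-F(0)+h\ge0$ extends uniquely to a solution on $\R$. The extension depends continuously on the data and on $h$, for locally uniform convergence. Since $\sigma'\in\{0,F'\}$ a.e., the modulus $a=|F'|$ is $2$-periodic.

\begin{theorem}\label{th:sign}
Let $h\in\R$ and $p\in[1,\infty)$. For every solution of \eqref{eq:sign}, the map $t\mapsto(z(t,\cdot),z_t(t,\cdot))$ is almost periodic with values in $W^{1,p}(0,1)\times L^p(0,1)$.
\end{theorem}

\begin{proof}
We may assume that $a\ne0$. With $\vartheta(s)=\int_0^sa$ and $L=\vartheta(2)$, write $F=\tilde F\circ\vartheta$. Then $\tilde F$ is $1$-Lipschitz and has total variation $L$ on $[0,L]$. It solves \eqref{eq:rec} with the delay $2$ replaced by $L$.

Choose walks $\mathsf F_\delta$ on $[0,n_\delta]$ with steps $\pm1$ and $\delta n_\delta\to L$, whose rescalings converge to $\tilde F$ on $[0,L]$. Choose integers $h_\delta$ with $\delta h_\delta\to h$ and $\mathsf F_\delta(n_\delta)-\mathsf F_\delta(0)+h_\delta\in2\N$. Extend $\mathsf F_\delta$ to $\R$ by \eqref{eq:rec}, with delay $n_\delta$ and parameter $h_\delta$. The extension still has steps $\pm1$. Any $n_\delta$ consecutive steps determine both the next and the previous one, so the steps are periodic. By continuous dependence, $\delta\,\mathsf F_\delta(\cdot/\delta)\to\tilde F$ locally uniformly.

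If the function $\sigma$ attached to $\mathsf F_\delta$ is constant for infinitely many $\delta$, then $\tilde F$ is $2L$-periodic. Otherwise, for small $\delta$, it has positive mean slope and equals $M\mathsf F_\delta$. Then $\mathsf F_\delta$ is a path of type $(1,n_\delta)$ and of depth at most $(n_\delta+h_\delta)/2$, and Theorem~\ref{th:limit} applies. In both cases $F$ is almost linear.

Given $(\tau_k)$, extract a subsequence such that $\tau_k\to\tau$ modulo $2$ and $F(\cdot+\tau_k)-F(\tau_k)\to\bar F$ uniformly. The limit solves \eqref{eq:rec}, and its modulus satisfies $\bar a\le a(\cdot+\tau)$. Translating back gives the opposite inequality. As in the proof of Theorem~\ref{th:string}(a), it follows that $F'(\cdot+\tau_k)\to\bar F'$ in $L^p_{\loc}$. So $t\mapsto F(t+\cdot)-F(t)$ is almost periodic with values in $W^{1,p}(-1,1)$, which proves the theorem.
\end{proof}

\begin{corollary}
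Every finite-energy motion of a string with fixed ends and a point obstacle at its middle is almost periodic in the energy space.
\end{corollary}

\begin{proof}
Take the string on $(0,2)$, with the obstacle at $x=1$. The odd part of the motion about $x=1$ is a free wave, hence periodic. The even part solves \eqref{eq:sign}.
\end{proof}

\begin{remark}
The reductions to \eqref{eq:main} use that both ends have the same height above the straight obstacle, and that the point obstacle is centered. We make no claim for inclined or curved obstacles, or for an off-center point obstacle.
\end{remark}

\appendix

\section{A technical lemma}

We keep the notations of \eqref{eq:theta}. The proof of (a) below is an exchange argument of the kind used in discrete convex analysis \cite{M}.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item Almost everywhere, $|\partial_iG|\le1$ for all $i$, and $0\le\one\cdot\nabla G\le1$.
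\item If $Ay=b$, then $|y_i|\le2\|b\|_\infty/\lambda_i$. If $b=\one$, then $y_i\ge0$ for all $i$ and $2\kappa\cdot y\le1$.
\item Let $B=\{1,\dots,g'\}$ with $0\le g'\le g$, and let $\Psi_B$ be defined from $(\kappa_i,\lambda_i)_{i\in B}$. Then, for all $\theta\in\R^g$,
\[
|\Psi(\theta)-\Psi_B(\theta_B)|\le2\Bigl(\max_jA_{jj}\Bigr)\sum_{i\notin B}\frac{\kappa_i}{\lambda_i} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w_j=\kappa_j-\kappa_{j+1}\ge0$, with $\kappa_{g+1}=0$. Denote partial sums by capital letters, as in $V_j=v_1+\dots+v_j$. Then
\[
\tfrac12v\cdot Av=\tfrac12\sum_i\lambda_iv_i^2+\sum_jw_jV_j^2,\qquad \kappa\cdot v=\sum_jw_jV_j .
\]
For a.e.\ $\zeta$, the maximizers $v$ for $\Theta(\zeta)$ and $v'$ for $\Theta(\zeta-\kappa)$ are unique, and $\nabla G=d:=v-v'$. It suffices to show that $D_j\in\{0,1\}$ for all $j$.

Replacing $(v,v')$ by $(v-y,v'+y)$ changes the sum of the two maximized expressions by
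\begin{equation}\label{eq:exchange}
\sum_i\lambda_iy_i(d_i-y_i)+\sum_jw_jY_j(2D_j-2Y_j-1).
\end{equation}
By uniqueness, this is negative for every nonzero $y\in\Z^g$. Suppose that $D_j\ge2$ for some $j$. Take $Y=1$ on a maximal interval of such indices and $Y=0$ elsewhere. Then $y_i=1$ at the first index of the interval, where $d_i\ge1$. If there is an index just after the interval, then $y_i=-1$ and $d_i\le-1$ there. All other $y_i$ vanish. So every term of \eqref{eq:exchange} is nonnegative, a contradiction. If $D_j\le-1$ for some $j$, take $Y=-1$ on a maximal interval of such indices and argue in the same way.

(b) Let $\Phi(s)=2\sum_j\min(s,\kappa_j)y_j$ for $s\ge0$. Then $\lambda_iy_i=b_i-\Phi(\kappa_i)$. The function $\Phi$ is piecewise affine, vanishes at $0$, and is constant for $s\ge\kappa_1$. Suppose that $\max\Phi>\|b\|_\infty$, and let $s$ be the smallest point where the maximum is attained. The slope of $\Phi$ decreases strictly at $s$, so $\sum_{\kappa_j=s}y_j>0$. But $y_j<0$ whenever $\kappa_j=s$, a contradiction. Applying this to $\pm b$ gives $|\Phi|\le\|b\|_\infty$. The assertions follow, since $2\kappa\cdot y=\Phi(\kappa_1)$.

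(c) Let $\zeta=A\theta$ and $\bar A=\max_jA_{jj}$. Let $v$ and $v'$ be maximizers for $\Theta(\zeta)$ and $\Theta(\zeta-\kappa)$. Changing one coordinate by $\pm1$ shows that
\[
|(Av-\zeta)_i|\le A_{ii}/2,\qquad |(Av'-\zeta)_i|\le A_{ii}/2+\kappa_i\le\bar A .
\]
By (b), both $|v_i-\theta_i|$ and $|v_i'-\theta_i|$ are at most $2\bar A/\lambda_i$.

Let $S$ be the complement of $B$. For $i\in B$ and $j\in S$ one has $A_{ij}=2\kappa_j$. Maximizing first over the coordinates in $B$ gives
\[
\Theta(\zeta)=\max_{u\in\Z^S}\Bigl(u\cdot\zeta_S-\tfrac12u\cdot A_{SS}u+\Theta_B\bigl(\zeta_B-2(\kappa_S\cdot u)\one\bigr)\Bigr).
\]
Use $v_S$ as a competitor for $\Theta(\zeta-\kappa)$, and $v'_S$ as a competitor for $\Theta(\zeta)$. With $\chi(q)=q+G_B(\zeta_B-2q\one)$, we obtain
\[
\chi(\kappa_S\cdot v'_S)\le G(\zeta)\le\chi(\kappa_S\cdot v_S).
\]
By (a), $\chi$ is $1$-Lipschitz. Moreover, $\zeta_B-2(\kappa_S\cdot\theta_S)\one=A_{BB}\theta_B$, so that $\chi(\kappa_S\cdot\theta_S)=\kappa\cdot\theta+\Psi_B(\theta_B)$. The bounds on $v-\theta$ and $v'-\theta$ now give (c).
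\end{proof}

\end{document}
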